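\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bfa}{\boldsymbol\alpha}
\newcommand{\bfo}{\boldsymbol\omega}

\begin{document}

\title[The Waring--Goldbach problem for large powers]{A short treatment of the
Waring--Goldbach problem\\ for large powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P32, 11L15, 11P05, 11P55.}

\begin{abstract} We give a short proof of the theorem of Kumchev and Wooley that
$H(k)\le (4k-2)\log k+k-7$ for large $k$ in the Waring--Goldbach problem. Averaging a Weyl
sum over dilations as well as translations asymptotically doubles the exponent obtained from
Vinogradov's mean value theorem. With this gain, the simplest form of the diminishing ranges
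method and the classical major arcs suffice. So does a non-optimal case of the mean value
theorem, of which we include a brief proof. The optimal case, used in the same argument,
gives $H(k)\le (4k-2)\log k-(2\log 6-3)k+18$ for $k\ge 20$.
\end{abstract}
\maketitle

\section{Introduction}
The Waring--Goldbach problem asks how many $k$th powers of primes are needed to represent
all large integers that satisfy the natural congruence condition. To formulate that
condition, suppose that $p^\tau$ is the exact power of the prime $p$ dividing $k$. Put
$\gamma=\tau+2$ if $p=2$ and $\tau>0$, and $\gamma=\tau+1$ otherwise, and write
\[
K(k)=\prod_{(p-1)\mid k}p^\gamma .
\]
Thus $x^k\equiv 1\pmod{K(k)}$ whenever $x$ is coprime to $K(k)$. Let $H(k)$ be the smallest
$s$ for which the equation
\[
p_1^k+\dots+p_s^k=n
\]
is soluble in primes for all large $n\equiv s\pmod{K(k)}$.

Hua proved that $H(k)\le 2^k+1$, and later that $H(k)\le k(4\log k+2\log\log k+O(1))$ (see
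\cite{Hua65}). The second bound stood until Kumchev and Wooley \cite[Theorem 1]{KW16} showed
that, for large $k$,
\begin{equation}\label{1.1}
H(k)\le (4k-2)\log k+k-7.
\end{equation}
They start from the refined forms of Vinogradov's mean value theorem that followed Wooley's
paper \cite{Woo12}. To these they add Vaughan's variant \cite{Vau86} of the diminishing
ranges method, an estimate for sums over difference polynomials, Kumchev's power-saving
bounds \cite{Kum06, Kum13} for sums over primes, Liu's enlarged major arcs \cite{Liu12}, and
a device of Zhao \cite{Zha14}. In the sequel \cite{KW17} they insert the theorem of Bourgain,
Demeter and Guth \cite{BDG16} into the same argument, and obtain
\begin{equation}\label{1.2}
H(k)\le (4k-2)\log k-(2\log 2-1)k-3
\end{equation}
for large $k$. We know of no other proof of \eqref{1.1} in the literature. The recent linear
bound of Chow and Dietmann \cite{CD26} in Waring's problem depends on factorising the
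variables, and so does not apply to primes.

In this paper we prove \eqref{1.1} without any of the five additional tools just listed.

\begin{theorem}\label{th1}
When $k\ge 20$, one has $H(k)\le (4k-2)\log k+(3-2\log 3)k+18$. In particular,
\[
H(k)\le (4k-2)\log k+k-7\qquad (k\ge 127).
\]
\end{theorem}

Of the modern work on the mean value theorem, we need only the first result, that of
\cite{Woo12}. This has a short proof, which we give in an appendix. Theorem \ref{th1} then
depends only on standard material from the books of Hua \cite{Hua65} and Vaughan
\cite{Vau97}. If one quotes \cite{BDG16} instead, the same argument improves on \eqref{1.2}
for large $k$, since $2\log 6-3=0.583\ldots$ while $2\log 2-1=0.386\ldots$.

\begin{theorem}\label{th2}
When $k\ge 20$, one has $H(k)\le (4k-2)\log k-(2\log 6-3)k+18$. In particular, the bound
\eqref{1.1} holds for every $k\ge 20$.
\end{theorem}

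We do not address the numerical bounds for small $k$ tabulated in \cite{KW16, KW17}.

There is one new idea. Vinogradov's method bounds a Weyl sum of length $P$ by translating
its variable. This produces about $P$ polynomials with well-spaced coefficients, and a sharp
estimate for the $2r$th moment then saves a factor $P^{1/(2r)}$. We substitute $x+dy$ for the
variable, with $y$ in a very short range, and show that the polynomials in $y$ remain well
spaced when \emph{both} $x$ and $d$ vary. There are now nearly $P^2$ of them, and the saving
is nearly $P^{1/r}$. The mean value estimate of \cite{Woo12} therefore gives a Weyl exponent
asymptotic to $1/k^2$, which is large enough for Hua's original argument
\cite[Chapter 9]{Hua65} to yield \eqref{1.1}. With the exponent $1/(2k(k-1))$ derived in
\cite{Woo12}, that argument cannot bring the coefficient of $k$ below $2$. The standard
exponent $1/(k(k-1))$ would also suffice, but it rests on the optimal mean value theorem. From
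the latter we obtain an exponent asymptotic to $2/k^2$.

Shifting by a product is a classical device of Vinogradov and Korobov (see
\cite[\S8.5]{IK04}), and our use of the large sieve is that of \cite[\S5.2]{Vau97}. Wooley
\cite{Woo95} gained a constant factor in the passage from mean values to Weyl sums, working
with the older mean value estimates. We have not found the spacing property of Lemma
\ref{lem2.2}, or the resulting exponent, in the literature. See Hu \cite{Hu26} for a recent
account of the known bounds.

We establish the Weyl estimate in \S2. In \S\S3 and 4, which follow Hua, we combine it with
the diminishing ranges of Hardy and Littlewood and apply the circle method. The parameters
are chosen in \S5.

Throughout, we suppose that $k\ge 20$, that $n$ is a sufficiently large integer, and that
\[
P=n^{1/k},\qquad L=\log P,\qquad \theta=1-1/k.
\]
Statements involving $\eps$ hold for every $\eps>0$. Implied constants may depend on $k$,
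$\eps$ and the fixed parameters $r,t,v,w,A,B$. The letter $p$ denotes a prime, $e(z)$ means
$e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to the nearest integer.

\section{An estimate for Weyl sums}
Write
\[
f(\alpha)=\sum_{1\le x\le P}e(\alpha x^k),\qquad
T(\bfa;X)=\sum_{1\le x\le X}e(\alpha_1x+\dots+\alpha_kx^k).
\]
We call a natural number $r$ \emph{admissible} if
\begin{equation}\label{2.1}
J_r(X):=\int_{[0,1)^k}|T(\bfa;X)|^{2r}\dd\bfa\ll X^{2r-k(k+1)/2+\eps}\qquad (X\ge 1).
\end{equation}
Since $J_r(X)\gg X^r$, this forces $r\ge \frac12k(k+1)$. The following lemma is Wooley's
\cite[Theorem 1.1]{Woo12}, and is proved in the appendix.

\begin{lemma}\label{lem2.1}
The number $r=k(k+1)$ is admissible.
\end{lemma}

In \S\S2--4 we fix an admissible $r$, and put
\begin{equation}\label{2.2}
\sigma=\frac{1-4/k}{r},\qquad Y=P^{6/k},\qquad D=P^{1-\sigma-6/k}.
\end{equation}
Note that $\sigma<2/k^2$ and $DY=P^{1-\sigma}$. Given a real number $\alpha$, we use
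Dirichlet's theorem to choose coprime integers $a$ and $q$ with
\begin{equation}\label{2.3}
1\le q\le P^{k/2}\quad\text{and}\quad |q\alpha-a|\le P^{-k/2},
\end{equation}
and we write $Z(\alpha)=q+P^k|q\alpha-a|$. The coefficient of $y^j$ in $\alpha(x+dy)^k$ is
\[
\omega_j(x,d)=\binom kj\alpha x^{k-j}d^j\qquad (1\le j\le k).
\]
We first show that these coefficients are well spaced unless $Z(\alpha)$ is small.

\begin{lemma}\label{lem2.2}
Suppose that $Z(\alpha)>P^{2-2/k}$. Let $(x,d)$ and $(x',d')$ be distinct pairs of integers,
each satisfying the conditions
\[
1\le x\le P,\qquad D<d\le 2D,\qquad \gcd(d,qx)=1.
\]
Then $\|\omega_j(x,d)-\omega_j(x',d')\|>Y^{-j}$ for some $j$ with $1\le j\le k$.
\end{lemma}

\begin{proof}
Suppose not. Then the integers $u_j=k!\,(x^{k-j}d^j-(x')^{k-j}(d')^j)$ satisfy
$\|\alpha u_j\|\ll Y^{-j}$ for $1\le j\le k$. Put $h=k!\,(xd'-x'd)$. Since $x/d$ and $x'/d'$
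are distinct reduced fractions,
\begin{equation}\label{2.4}
0<|h|\ll PD\le P^{2-4/k}.
\end{equation}
We eliminate the powers of $x'$ and $d'$ by forming the integers
\[
M_j=d'u_{j-1}-x'u_j=hx^{k-j}d^{j-1}\qquad (2\le j\le k).
\]
If $b_j$ is an integer nearest to $\alpha M_j$, then
\begin{equation}\label{2.5}
|\alpha M_j-b_j|\ll DY^{1-j}+PY^{-j}\ll PY^{-j}.
\end{equation}

Let $m=\lfloor k/3\rfloor$, so that $Y^{m+1}\ge P^{2+2/k}$. Since $dM_j=xM_{j+1}$, it follows
from \eqref{2.5} that
\[
|db_j-xb_{j+1}|\ll P^2Y^{-j-1}\le P^{-2/k}\qquad (m\le j<k).
\]
These integers therefore vanish, and so the fractions $b_j/M_j$ $(m\le j\le k)$ are all
equal. Let $a'/q'$ be their common value in lowest terms, with $q'\ge 1$. Then $q'$ divides
both $M_m$ and $M_k$, and since $\gcd(x,d)=1$, we have
\begin{equation}\label{2.6}
q'\mid hd^{m-1}.
\end{equation}
Also, as $k\sigma<2/k$, the case $j=k$ of \eqref{2.5} gives
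\begin{equation}\label{2.7}
|h|\,|\alpha-a'/q'|\ll PD(DY)^{-k}\le P^{2-4/k-k}.
\end{equation}

By \eqref{2.4}, \eqref{2.6} and \eqref{2.7}, we have $q'\ll P^{m+1}$ and
$|q'\alpha-a'|\ll P^{m+1-k}$. Hence, by \eqref{2.3},
\[
|aq'-a'q|\le q'|q\alpha-a|+q|q'\alpha-a'|\ll P^{m+1-k/2}.
\]
The last exponent is negative, so $a'=a$ and $q'=q$. But $d$ is coprime to $q$, and thus
\eqref{2.6} shows that $q\mid h$. We conclude from \eqref{2.4} and \eqref{2.7} that
\[
Z(\alpha)\le |h|\,(1+P^k|\alpha-a/q|)\ll P^{2-4/k},
\]
contrary to hypothesis.
\end{proof}

The Weyl estimate now follows in the usual way.

\begin{lemma}\label{lem2.3}
For every real $\alpha$, one has $f(\alpha)\ll PZ(\alpha)^{-1/k}+P^{1-\sigma}$.
\end{lemma}

\begin{proof}
Put $\beta=\alpha-a/q$. By \cite[Theorems 4.1 and 4.2]{Vau97}, one has
\[
f(\alpha)=q^{-1}S(q,a)V(\beta)+O\bigl(q^{1/2+\eps}(1+P^k|\beta|)^{1/2}\bigr),
\]
where $S(q,a)=\sum_{x=1}^qe(ax^k/q)\ll q^{1-1/k}$ and, by partial integration,
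\begin{equation}\label{2.8}
V(\beta)=\int_0^Pe(\beta z^k)\dd z\ll P(1+P^k|\beta|)^{-1/k}.
\end{equation}
Thus $f(\alpha)\ll PZ(\alpha)^{-1/k}+Z(\alpha)^{1/2+\eps}$, which suffices when
$Z(\alpha)\le P^{2-2/k}$.

Suppose then that $Z(\alpha)>P^{2-2/k}$. Let $\mathcal D$ be the set of primes in $(D,2D]$
that do not divide $q$. Since $q$ has $O(L)$ prime factors, we have $|\mathcal D|\gg D/L$.
When $d\in\mathcal D$ and $1\le y\le Y$,
\[
f(\alpha)=\sum_{\substack{1\le x\le P\\ d\nmid x}}e\bigl(\alpha(x+dy)^k\bigr)+O(DY+P/D),
\]
and the error term is $O(P^{1-\sigma})$. Averaging over $d$ and $y$, and applying H\"older's
inequality, we obtain
\begin{equation}\label{2.9}
f(\alpha)\ll \frac PY\Bigl(\frac{\Xi}{P|\mathcal D|}\Bigr)^{1/(2r)}+P^{1-\sigma},
\quad\text{where}\quad
\Xi=\sum_{d\in\mathcal D}\sum_{\substack{1\le x\le P\\ d\nmid x}}|T(\bfo(x,d);Y)|^{2r}.
\end{equation}

We recall the large sieve inequality \cite[Lemma 5.3]{Vau97}. Let $\Phi$ be a trigonometric
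polynomial in $k$ variables whose frequencies lie in $[1,N_1]\times\dots\times[1,N_k]$. Let
$\Omega\subset\mathbb R^k$ be a set in which any two distinct points satisfy
$\|\omega_j-\omega_j'\|>\delta_j$ for some $j$. Then
\[
\sum_{\bfo\in\Omega}|\Phi(\bfo)|^2\ll
\prod_{j=1}^k(N_j+\delta_j^{-1})\int_{[0,1)^k}|\Phi(\bfa)|^2\dd\bfa .
\]
By Lemma \ref{lem2.2}, we may apply this to the points $\bfo(x,d)$, with
$\Phi(\bfa)=T(\bfa;Y)^r$, $N_j=rY^j$ and $\delta_j=Y^{-j}$. In view of \eqref{2.1}, this gives
\[
\Xi\ll Y^{k(k+1)/2}J_r(Y)\ll Y^{2r+\eps}.
\]
The first term in the bound \eqref{2.9} is therefore $O(P^{1+\eps}(PD)^{-1/(2r)})$. Since
$PD\ge P^{2-7/k}$ and $2r\sigma=2-8/k$, the lemma follows.
\end{proof}

\section{A mean value for $k$th powers}
Let $\mathcal U_t(X)$ be the set of integers not exceeding $X$ that are sums of $t$ $k$th
powers of primes not dividing $K(k)$, with $\mathcal U_0(X)=\{0\}$. Each element of this set
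is congruent to $t$ modulo $K(k)$. The next lemma is all that we need of diminishing ranges.

\begin{lemma}\label{lem3.1}
For fixed $t\ge 0$ and large $X$, one has
$|\mathcal U_t(X)|\gg X^{1-\theta^t}(\log X)^{-t}$.
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. Let $t\ge 1$ and put $Q=(X/2)^{1/k}$. The $k$th powers of the
primes $p\in(Q/2,Q]$ differ from one another by at least $k(Q/2)^{k-1}>2^{-k}X^\theta$. Hence
the integers $p^k+u$, with $u\in\mathcal U_{t-1}(2^{-k}X^\theta)$, are distinct elements of
$\mathcal U_t(X)$, and
\[
|\mathcal U_t(X)|\gg X^{1/k}(\log X)^{-1}|\mathcal U_{t-1}(2^{-k}X^\theta)|.
\]
Since $1/k+\theta(1-\theta^{t-1})=1-\theta^t$, the lemma follows by induction.
\end{proof}

We now write
\[
\mathcal U=\mathcal U_t(n/4),\qquad U=|\mathcal U|,\qquad
E(\alpha)=\sum_{u\in\mathcal U}e(\alpha u).
\]

\begin{lemma}\label{lem3.2}
Let $t$ and $v$ be natural numbers with
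\begin{equation}\label{3.1}
2v\ge 3k\quad\text{and}\quad k\theta^t<2v\sigma .
\end{equation}
Then
\[
\int_0^1|f(\alpha)|^{2v}|E(\alpha)|^2\dd\alpha\ll U^2P^{2v-k}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem2.3} gives $|f(\alpha)|^{2v}\ll P^{2v}Z(\alpha)^{-3}+P^{2v-2v\sigma}$. Since
$|E(\alpha)|\le U$, the contribution of the first term is
\[
\ll U^2P^{2v}\sum_{q=1}^\infty\sum_{a=0}^q q^{-3}
\int_{-\infty}^\infty\frac{{\rm d}\beta}{(1+P^k|\beta|)^3}\ll U^2P^{2v-k}.
\]
By Parseval's identity, the second term contributes $UP^{2v-2v\sigma}$. This too is
acceptable, because Lemma \ref{lem3.1} and \eqref{3.1} show that
$U\gg P^{k-k\theta^t}L^{-t}\gg P^{k-2v\sigma}$.
\end{proof}

\section{A general bound for $H(k)$}
Lemma \ref{lem3.2} loses no factor $P^\eps$, so a logarithmic saving on the minor arcs will
be enough. Moreover, we use at least $3k+1$ primes of full size, so the smaller primes play
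no part in the analysis of the major arcs. We therefore need only the classical theory of
the sum
\[
g(\alpha)=\sum_{p\le P}(\log p)e(\alpha p^k),
\]
due to Vinogradov and Hua. Let $\mathfrak M$ be the set of $\alpha\in[0,1)$ for which
$|\alpha-a/q|\le L^BP^{-k}$ for some coprime $a$ and $q$ with $0\le a\le q\le L^B$, and put
$\mathfrak m=[0,1)\setminus\mathfrak M$.

\begin{lemma}\label{lem4.1}
Let $w\ge 3k+1$ be an integer, and let $B$ be sufficiently large in terms of $k$ and $w$.
Then $g(\alpha)\ll PL^{-w}$ for $\alpha\in\mathfrak m$. Also, uniformly for integers
$m\equiv w\pmod{K(k)}$ with $n/2\le m\le n$, the real number
\[
\rho(m)=\int_{\mathfrak M}g(\alpha)^we(-\alpha m)\dd\alpha
\]
is positive and satisfies $\rho(m)\gg P^{w-k}$.
\end{lemma}

\begin{proof}
We recall the standard deduction. By \cite[Theorem 10]{Hua65}, for each $A>0$ there is a
$B_0>0$ such that
\[
\sum_{p\le X}e(ap^k/q)\ll X(\log X)^{-A}
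\]
whenever $\gcd(a,q)=1$ and $(\log X)^{B_0}<q\le X^k(\log X)^{-B_0}$. Take $A=w+1$ and
$B\ge B_0+kA$. When $\alpha\in\mathfrak m$, Dirichlet's theorem supplies a reduced fraction
$a/q$ with $L^B<q\le P^kL^{-B}$ and $|\alpha-a/q|\le P^{-k}$. The displayed sum is then
$O(PL^{-A})$ for all $X\le P$, trivially so when $X\le PL^{-A}$. The first assertion follows
by partial summation.

On $\mathfrak M$, which has measure $O(L^{3B}P^{-k})$, the Siegel--Walfisz theorem gives
\[
g(a/q+\beta)=\frac{W(q,a)}{\phi(q)}V(\beta)+O(PL^{-4B}),\quad\text{where}\quad
W(q,a)=\sum_{\substack{1\le x\le q\\ \gcd(x,q)=1}}e(ax^k/q).
\]
The bounds \eqref{2.8} and $W(q,a)\ll q^{1/2+\eps}$ (see \cite[Lemma 8.5]{Hua65}) allow us to
complete the integral over $\beta$ and the sum over $q$. Thus
\[
\rho(m)=\mathfrak S(m)\int_{-\infty}^\infty V(\beta)^we(-\beta m)\dd\beta+o(P^{w-k}),
\]
where
\[
\mathfrak S(m)=\sum_{q=1}^\infty\sum_{\substack{1\le a\le q\\ \gcd(a,q)=1}}
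\Bigl(\frac{W(q,a)}{\phi(q)}\Bigr)^we(-am/q).
\]
As $0<m\le P^k$, Fourier inversion shows that the integral equals
$\Gamma(1+1/k)^w\Gamma(w/k)^{-1}m^{w/k-1}$. Finally, by \cite[Theorem 12]{Hua65}, the series
$\mathfrak S(m)$ exceeds a positive constant when $w\ge 3k+1$ and $m\equiv w\pmod{K(k)}$.
\end{proof}

\begin{lemma}\label{lem4.2}
Let $t$ and $v$ be natural numbers satisfying \eqref{3.1}. Then $H(k)\le 2t+2v+1$.
\end{lemma}

\begin{proof}
Put $w=2v+1$, and suppose that $n\equiv 2t+w\pmod{K(k)}$. The integral
\[
R(n)=\int_0^1g(\alpha)^wE(\alpha)^2e(-\alpha n)\dd\alpha
\]
counts, with positive weights, the solutions of $n=p_1^k+\dots+p_w^k+u_1+u_2$ with
$u_1,u_2\in\mathcal U$. It therefore suffices to show that $R(n)>0$.

Each integer $n-u_1-u_2$ lies in $[n/2,n]$ and is congruent to $w$ modulo $K(k)$. By Lemma
\ref{lem4.1}, the major arcs contribute
\[
\sum_{u_1,u_2\in\mathcal U}\rho(n-u_1-u_2)\gg U^2P^{w-k}.
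\]
By orthogonality, the mean of $|g|^{2v}|E|^2$ counts some of the solutions counted by the
mean of $|f|^{2v}|E|^2$, with weights at most $L^{2v}$. Hence Lemmata \ref{lem4.1} and
\ref{lem3.2} give
\[
\int_{\mathfrak m}|g(\alpha)|^w|E(\alpha)|^2\dd\alpha
\ll PL^{-w}L^{2v}\int_0^1|f(\alpha)|^{2v}|E(\alpha)|^2\dd\alpha\ll U^2P^{w-k}L^{-1}.
\]
Thus $R(n)>0$ for large $n$, as required.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}
Let $c\in\{1,2\}$, and suppose that $r=k(k+1)/c$ is admissible. Take $v=\lceil 3k/2\rceil$,
and let $t$ be the least natural number with $\theta^t<3\sigma$. Then \eqref{3.1} holds.
Since $\log(1/\theta)>1/(k-\frac12)$, we have $t\le 1+(k-\frac12)\log(1/(3\sigma))$. Lemma
\ref{lem4.2} and \eqref{2.2} therefore give
\[
H(k)\le (2k-1)\log\Bigl(\frac{k^2}{3c}\cdot\frac{k+1}{k-4}\Bigr)+3k+4.
\]
Now $\log(3c)<1.8$, and for $k\ge 20$ one has
\[
(2k-1)\log\frac{k+1}{k-4}\le\frac{5(2k-1)}{k-4}<12.2.
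\]
Consequently,
\begin{equation}\label{5.1}
H(k)\le (4k-2)\log k+(3-2\log(3c))k+18.
\end{equation}

\begin{proof}[The proof of Theorem \ref{th1}]
By Lemma \ref{lem2.1}, we may take $c=1$ in \eqref{5.1}. The second assertion follows
because $(2\log 3-2)k\ge 25$ when $k\ge 127$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th2}]
By \cite[Theorem 1.1]{BDG16}, the estimate \eqref{2.1} holds with $r=\frac12k(k+1)$, so we
may take $c=2$ in \eqref{5.1}. The second assertion follows because $(2\log 6-2)k\ge 25$ when
$k\ge 20$.
\end{proof}

\appendix
\section{The mean value theorem with $r=k(k+1)$}
A reader content to quote \cite{Woo12} may omit this appendix. Its purpose is to show that
Lemma \ref{lem2.1} conceals no long argument. The method is Wooley's efficient congruencing.
We handle his conditioning step by the broad--narrow dichotomy of Bourgain and Guth
\cite{BG11}, and the presentation is influenced by that of Guo, Li, Yung and Zorin-Kranich
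\cite{GLYZ21}.

\begin{proof}[The proof of Lemma \ref{lem2.1}]
Put $\kappa=\frac12k(k+1)$, $s=k^2$ and $r=s+k$. Define $\Delta$ by
\[
\limsup_{X\to\infty}\frac{\log J_r(X)}{\log X}=2r-\kappa+\Delta,
\]
and suppose, for a contradiction, that $\Delta>0$. Fix a prime $p>(4k)^{2r}$, on which implied
constants may depend, and let $X$ be large. We write $\oint$ for integration over $[0,1)^k$.

A residue class $\mathcal A$ modulo $p^a$ is said to have \emph{level} $a$, and the $p$
classes of level $a+1$ that it contains are its \emph{children}. Let $T_{\mathcal A}$ be the
part of the sum $T(\bfa;X)$ with $x\in\mathcal A$, and put
$F_{\mathcal A}=p^aX^{-1}|T_{\mathcal A}|$. At each point $\bfa$, let $G_{\mathcal A}$ be the
$k$th largest of the values $F_{\mathcal A'}$, as $\mathcal A'$ runs over the children of
$\mathcal A$. Then $F_{\mathcal A}\le G_{\mathcal A}+(k/p)\max F_{\mathcal A'}$, and so
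\begin{equation}\label{A.1}
F_{\mathcal A}\le 2G_{\mathcal A}\qquad\text{or}\qquad
F_{\mathcal A}\le (2k/p)\max_{\mathcal A'}F_{\mathcal A'}.
\end{equation}
The equations underlying $J_r$ are invariant under translation and dilation, so that
$\oint|T_{\mathcal A}|^{2r}\le J_r(X/p^a+1)$. Hence
\begin{equation}\label{A.2}
\oint\bigl(F_{\mathcal A}^{2r}+G_{\mathcal A}^{2r}\bigr)\ll X^\eps(X/p^a)^{\Delta-\kappa}
\qquad(p^a\le X).
\end{equation}
From now on $0\le a\le b$ and $b\ge 1$. Define
\[
I(a,b)=X^{-\Delta}(X/p^a)^\kappa\max_{\mathcal A,\mathcal B}
\oint G_{\mathcal A}^{2k}F_{\mathcal B}^{2s},
\]
where $\mathcal A$ and $\mathcal B$ have levels $a$ and $b$. Define $I^*(a,b)$ likewise, with
$G_{\mathcal B}$ in place of $F_{\mathcal B}$. By \eqref{A.2} and H\"older's inequality,
\begin{equation}\label{A.3}
I(a,b)\ll X^\eps p^{\kappa b}\qquad (p^b\le X).
\end{equation}

\emph{Conditioning.} Applying \eqref{A.1} to $\mathcal B$, and noting that
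$p(2k/p)^{2s}\le p^{-s}$, we see that $I(a,b)\le 4^sI^*(a,b)+p^{-s}I(a,b+1)$. We use this
inequality $4b$ times and then apply \eqref{A.3}. Since $4s-5\kappa\ge 1$, the result is
\begin{equation}\label{A.4}
I(a,b)\ll\sum_{0\le h<4b}p^{-sh}I^*(a,b+h)+X^\eps p^{-b}\qquad(p^{5b}\le X).
\end{equation}

\emph{Congruencing.} Fix $\xi\in\mathcal A$, $\eta\in\mathcal B$, and distinct children
$\mathcal A_1,\dots,\mathcal A_k$ of $\mathcal A$. We claim that, for any integers $m_j$, the
system
\begin{equation}\label{A.5}
\sum_{i=1}^k(z_i-\eta)^j\equiv m_j\pmod{p^{jb}}\qquad(1\le j\le k)
\end{equation}
has at most $N=p^{(a+b)k(k-1)/2}$ solutions modulo $p^{kb}$ with $z_i\in\mathcal A_i$. Indeed,
there are at most $p^{bk(k-1)/2}$ choices for the left hand sides modulo $p^{kb}$. Write
$z_i=\xi+p^ay_i$. By the binomial theorem, each choice determines $\sum_iy_i^j$ modulo
$p^{kb-ja}$ for $1\le j\le k$. This leaves at most $p^{ak(k-1)/2}$ choices for these sums
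modulo $p^{kb-a}$. The residues of the $y_i$ modulo $p$ are prescribed and distinct, and
$p>k$, so the Jacobian of the sums is a unit modulo $p$. By Hensel's lemma, each choice
determines the $y_i$ modulo $p^{kb-a}$, and the claim follows.

Next add $\sum_{j=1}^kc_j((x-\eta)/p^b)^j$, with $c_j\in\mathbb Z$, to the polynomial
$\alpha_1x+\dots+\alpha_kx^k$. Apart from an irrelevant constant term, this is a translation
of $\bfa$. The added polynomial is integral on $\mathcal B$, so $G_{\mathcal B}$ is
unchanged, and it is constant modulo $1$ on each class of level $kb$. Split each
$\mathcal A_i$ into such classes $\mathcal C_i$, and average over all $c_j$ modulo $p^{jb}$.
By orthogonality,
\[
\oint G_{\mathcal B}^{2s}\prod_{i=1}^k|T_{\mathcal A_i}|^2
=\oint G_{\mathcal B}^{2s}\sum_{\mathbf m}
\Bigl|\sum_{\mathcal C_1,\dots,\mathcal C_k}T_{\mathcal C_1}\cdots T_{\mathcal C_k}\Bigr|^2,
\]
where $m_j$ runs modulo $p^{jb}$ and the inner sum is over the solutions of \eqref{A.5}.
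There are at most $p^{k(kb-a)}$ tuples of classes in all. By the inequalities of Cauchy and
H\"older, the right hand side is therefore at most
$Np^{k(kb-a)}\max_{\mathcal C}\oint G_{\mathcal B}^{2s}|T_{\mathcal C}|^{2k}$, where
$\mathcal C$ has level $kb$. Now $G_{\mathcal A}^{2k}$ is at most the sum of
$\prod_iF_{\mathcal A_i}^2$ over the $O(1)$ choices of distinct children, and
$Np^{-k(kb-a)}=p^{\kappa(a-b)}$. On normalising, and using H\"older's inequality again, we
obtain
\[
\oint G_{\mathcal A}^{2k}G_{\mathcal B}^{2s}
\ll p^{\kappa(a-b)}\max_{\mathcal C}\oint G_{\mathcal B}^{2s}F_{\mathcal C}^{2k}
\le p^{\kappa(a-b)}\Bigl(\oint G_{\mathcal B}^{2r}\Bigr)^{1-1/k}
\max_{\mathcal C}\Bigl(\oint G_{\mathcal B}^{2k}F_{\mathcal C}^{2s}\Bigr)^{1/k}.
\]
It follows from \eqref{A.2} that
\begin{equation}\label{A.6}
I^*(a,b)\ll X^\eps p^{-b\Delta/2}I(b,kb)^{1/k}\qquad(p^{kb}\le X).
\end{equation}

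\emph{Iteration.} Call a number $\lambda\le\kappa$ \emph{good} if there is a
$\delta\in(0,1]$, independent of $\eps$, such that $I(a,b)\ll X^\eps p^{\lambda b}$ uniformly
for $p^b\le X^\delta$. By \eqref{A.3}, the number $\kappa$ is good. If $\lambda$ is good, then
since $\lambda<s$, it follows from \eqref{A.4} and \eqref{A.6} that
\[
I(a,b)\ll X^\eps\bigl(p^{(\lambda-\Delta/2)b}+p^{-b}\bigr)\qquad(p^{5kb}\le X^\delta).
\]
Thus $\max\{\lambda-\Delta/2,-1\}$ is good, and after finitely many steps we find that $-1$
is good. With the corresponding $\delta$, let $b$ be the largest integer with
$p^b\le X^\delta$. Since $F_{\mathbb Z}$ is at most the mean of $F_{\mathcal B}$ over the
classes of level $b$, we have
\[
\oint G_{\mathbb Z}^{2k}F_{\mathbb Z}^{2s}\le X^{\Delta-\kappa}I(0,b)
\ll X^{\Delta-\kappa-\delta/2}.
\]
Put $\mu=2r-\kappa+\Delta-\delta/2$. Dividing the range of integration according to the two
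cases of \eqref{A.1} with $\mathcal A=\mathbb Z$, we deduce that
\[
J_r(X)\le (2k)^{2r}pJ_r(2X/p)+O(X^\mu).
\]
Since $\mu\ge 3$, our choice of $p$ ensures that $(2k)^{2r}p(2/p)^\mu\le\frac12$. Iterating
the last inequality therefore gives $J_r(X)\ll X^\mu$, which contradicts the definition of
$\Delta$.
\end{proof}

\end{document}
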